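\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\normal}{\trianglelefteqslant}
\newcommand{\Un}{{\rm U}}
\newcommand{\Li}{{\rm L}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Quasiprimitive almost elusive groups]{A short proof of the classification of the quasiprimitive almost elusive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite transitive permutation group is almost elusive if its derangements of prime order form a single conjugacy class. Hall finished the classification of the quasiprimitive groups with this property by treating the exceptional groups of Lie type, the affine groups and the imprimitive groups. We give shorter proofs of all three results, with no new machine computation. For the exceptional groups, a comparison of Sylow subgroups almost always produces derangements of two different prime orders, and this removes the need for Diophantine equations.
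\end{abstract}

\maketitle

\section{Introduction}

Let $G\leqs{\rm Sym}(\Omega)$ be a finite transitive group of degree at least $2$, with point stabiliser $H$. An element with no fixed point is a \emph{derangement}. Jordan observed that there always is one, and Fein, Kantor and Schacher \cite{FKS} showed that there is one of prime power order. Prime order cannot always be achieved, and the groups for which it cannot are called \emph{elusive}. By a theorem of Giudici \cite{Giu}, the only almost simple primitive elusive group is ${\rm M}_{11}$ on $12$ points.

Burness and Hall \cite{BH} call $G$, or the pair $(G,H)$, \emph{almost elusive} if the derangements of prime order form exactly one conjugacy class. Suppose $G$ is \emph{quasiprimitive}, so that its nontrivial normal subgroups are transitive. They proved that if $G$ is almost elusive, then it is almost simple or $2$-transitive affine. They also found the primitive examples whose socle is alternating, sporadic, ${}^2F_4(2)'$ or of Lie rank one. Hall \cite{Hall22} treated the other classical groups, leaving one conditional family of unitary groups, which Hou and Popescu \cite{HP} have since shown to be empty. The classification was completed by Hall in \cite{Hall23}. Our purpose is to give simpler proofs of the four theorems of that paper.

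In the first theorem, $G_2(2)'\cong\Un_3(3)$ and ${}^2G_2(3)'\cong\Li_2(8)$ are regarded as classical.

\begin{theorem}\label{t:exc}
Let $G$ be an almost simple primitive group whose socle is an exceptional group of Lie type. Then $G$ is almost elusive if and only if $(G,H)$ is one of
\[
(G_2(4).2,{\rm J}_2{:}2),\quad({}^2F_4(2)',\Li_2(25)),\quad({}^2F_4(2),\Li_2(25).2_3),\quad({}^2F_4(2),5^2{:}4S_4).
\]
\end{theorem}

\begin{theorem}\label{t:aff}
Let $G=V{:}H$ be a $2$-transitive affine group of degree $n=p^d$, with $p$ prime. Then $G$ is almost elusive if and only if one of the following holds:
\begin{itemize}
\item[(i)] $H\leqs\Gamma{\rm L}_1(p^d)$.
\item[(ii)] $p=2$, $d$ is even and $\SL_2(q)\normal H\leqs\Gamma{\rm L}_2(q)$, where $q=2^{d/2}$.
\item[(iii)] $(n,H)$ is in Table \ref{tab:aff}.
\end{itemize}
\end{theorem}

\begin{table}[h]
\[
\begin{array}{ll}\hline
n&H\\ \hline
5^2,\,7^2,\,11^2,\,23^2&\SL_2(3)\normal H\\
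11^2,\,19^2,\,29^2,\,59^2&\SL_2(5)\normal H\\
3^4&2^{1+4}\normal H\mbox{ and }3\nmid|H|\\
2^4&A_6,\ A_7\\
3^6&\SL_2(13)\\ \hline
\end{array}
\]
\caption{The sporadic affine examples}\label{tab:aff}
\end{table}

The next statement is the union of Theorems \ref{t:exc} and \ref{t:aff} with \cite[Theorems 1 and 2]{BH}, \cite[Theorem 1]{Hall22} and \cite[Corollary 1.2]{HP}. The tables are in Section \ref{s:tab}.

\begin{theorem}\label{t:prim}
A finite primitive group is almost elusive if and only if it is an almost simple group in Table \ref{tab:A1} or \ref{tab:A2}, or an affine group as in Theorem \ref{t:aff}.
\end{theorem}

Since $2$-transitive groups are primitive, only the imprimitive almost simple groups remain.

\begin{theorem}\label{t:quasi}
Let $G$ be almost simple with socle $G_0$, and let $H$ be a core-free non-maximal subgroup with $G=G_0H$. If $(G,H)$ is almost elusive, then it is in Table \ref{tab:B1} or \ref{tab:B2}.
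\end{theorem}

\begin{remark}
The statements differ from those of \cite{Hall23} in two ways.
\begin{itemize}
\item[(a)] The sporadic affine groups are described by their structure. In \cite{Hall23} they are given by their numbers in a {\sc Magma} database, which we do not use.
\item[(b)] Theorems 3 and 4 of \cite{Hall23} allow the further possibility that $G_0=\Un_n(q)$ and $H$ fixes a non-degenerate $1$-space, where $q$ is even and $n\geqs5$ is a prime dividing $q+1$. Removing this is our only use of \cite{HP}.
\end{itemize}
\end{remark}

Hall proves Theorem \ref{t:exc} by listing the maximal subgroups whose order omits at most one prime divisor of $|G_0|$, and then counting the classes of elements of the omitted order. This involves Diophantine equations, tables of semisimple classes and computer calculations. We look for a second prime instead. If $G_0$ has two classes of subgroups of prime order $s$, and $H\cap G_0$ has cyclic Sylow $s$-subgroups, then there is a derangement of order $s$. This leads to Theorem \ref{t:two}, which is stronger than what is needed. For $F_4$, $E_6$, $E_7$ and $E_8$, one argument about cyclotomic factors treats the parabolic subgroups, the reductive subgroups and the almost simple subgroups in defining characteristic together.

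In Theorem \ref{t:aff}, Galois descent replaces Shintani descent and the matrix calculations, and the sporadic cases need only a few lines. In Theorem \ref{t:quasi}, theorems of Sylvester and Jordan settle all five alternating families at once, in place of the results of \cite{LPS}, and we derive Table \ref{tab:B2} by hand. We take no result from \cite{Hall23}. Like that paper, we rely on \cite{BH,Hall22}, on Hering's theorem and on the subgroup structure of the exceptional groups. Facts about small simple groups come from the {\sc Atlas} \cite{Atlas}.

Several of the ideas are not new. Comparing numbers of classes is a standard way to find derangements (see \cite{BG}). Hall uses it for $G_2(8)$, and uses root elements for $G_2(19)$. Primitive prime divisors restrict subgroups in the same spirit in \cite{LPS}, and the comparison of the largest cyclotomic factors of group orders goes back to Artin \cite{Artin}. Sylvester's theorem is applied to intransitive subgroups in \cite{BH,Hall23}. Lemmas \ref{l:aff} and \ref{l:over}, the transvection argument in Section \ref{s:aff}, and the first two paragraphs of the proof of Proposition \ref{p:L2} follow \cite{Hall23}.

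Theorems \ref{t:exc}, \ref{t:aff} and \ref{t:quasi} are proved in Sections \ref{s:exc}, \ref{s:aff} and \ref{s:quasi} respectively.

\medskip
\noindent\textbf{Notation.} Group structures are written as in \cite{Atlas}, and $\SL_3^-$ means ${\rm SU}_3$. If $G$ is almost simple with socle $G_0$ and $K\leqs G$, then $K_0=K\cap G_0$. We write $c_s(X)$ for the number of conjugacy classes of subgroups of prime order $s$ in $X$. The set of prime divisors of $n$ is $\alpha(n)$, the $n$th cyclotomic polynomial is $\Phi_n$, and $\varphi$ is Euler's function. The rank of a group of Lie type is its untwisted rank. The trivial group counts as cyclic.

\section{Exceptional Groups}\label{s:exc}

\subsection{Preliminary results}

Let $G$ be almost simple and let $H$ be core-free with $G=G_0H$. Then $G_0$ is transitive with stabiliser $H_0$, so an element of $G_0$ is a derangement exactly when its $G_0$-class avoids $H_0$. Call a prime $s$ \emph{deranging} if $G_0$ contains a derangement of order $s$, and \emph{missing} if $s$ divides $|G_0|$ but not $|H_0|$. An almost elusive group has at most one deranging prime.

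\begin{lem}\label{l:count}
If $c_s(H_0)<c_s(G_0)$, then $s$ is deranging. This holds if $s$ is missing, or if $c_s(G_0)\geqs2$ and $H_0$ has cyclic Sylow $s$-subgroups.
\end{lem}

\begin{proof}
Some $G_0$-class of subgroups of order $s$ has no member in $H_0$. For the last assertion, a group $X$ with cyclic Sylow $s$-subgroups has $c_s(X)\leqs1$.
\end{proof}

Now let $G_0$ be exceptional over $\F_q$, where $q=p^f$. By Zsigmondy's theorem \cite{Zsig}, if $n\geqs3$ and $(n,p)\neq(6,2)$, then $p$ has order $n$ modulo some prime, called a \emph{primitive prime divisor} of $p^n-1$. For $e\geqs3$ and $(e,q)\neq(6,2)$, let $r_e$ be a primitive prime divisor of $p^{ef}-1$, except that $r_3=7$ when $q=4$. Thus $q$ has order $e$ modulo $r_e$, and $r_e>ef$.

\begin{lem}\label{l:two}
We have $c_s(G_0)\geqs2$ in the following cases.
\begin{itemize}
\item[(i)] $G_0=G_2(q)$ and $s$ is an odd prime dividing $q(q^2-1)$.
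\item[(ii)] $G_0={}^3D_4(q)$ and $s\in\{r_3,r_6\}$, where $r_6$ is read as $3$ if $q=2$.
\item[(iii)] $G_0=F_4(q)$ and $s=r_3$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The subgroup $\SL_2(q)\circ\SL_2(q)$ acts on the $7$-dimensional Weyl module with factors $2\otimes2$ and $1\otimes3$. Take an element of order $s$ from each $\SL_2(q)$. If $s\neq p$, their fixed spaces have dimensions $3$ and $1$. If $s=p$, their Jordan types are $(2^2,1^3)$ and $(3,2^2)$.

(ii) For $(q,s)=(2,3)$ see \cite{Atlas}. Otherwise $s$ divides $q^2+\e q+1$ for some $\e=\pm$, and we use the subgroup $(q^2+\e q+1)\circ\SL_3^\e(q)$. The second factor acts on the $8$-dimensional module as $U\oplus U^*\oplus1^2$, where $U$ is its natural module. Its elements of order $s$ have six distinct nontrivial eigenvalues. An element of the first factor is scalar on $U$, so it has an eigenvalue of multiplicity at least $3$.

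(iii) Take subgroups $\SL_3(q)$ generated by long and by short root groups. On the $26$-dimensional Weyl module, each has three factors $U$ and three factors $U^*$. What remains is trivial for the first and adjoint for the second. So their elements of order $r_3$ have fixed spaces of dimensions $8$ and $2$.
\end{proof}

For the rest of this subsection, $G_0$ is one of $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$. Write $G_0=(\bar G_\sigma)'$, where $\bar G$ is adjoint of rank $\ell$ with Weyl group $W$, and $\sigma$ is a Frobenius map.

For a group $S$ of Lie type over $\F_u$, consider the $j$ for which $\Phi_j(u)$ occurs in the order formula. Let $\E(S)$ consist of those that are maximal under divisibility. The order formulae give
\[
\begin{array}{c|ccccc}
S&F_4&E_6&{}^2E_6&E_7&E_8\\ \hline
\E(S)&8,12&5,8,9,12&8,10,12,18&8,10,12,14,18&14,18,20,24,30
\end{array}
\]
They also give $|\E(S)|\leqs2$ in rank at most $3$, and $|\E(S)|\leqs3$ in rank $4$. In rank at most $2$, the set $\E(S)$ is $\{2,3\}$ for untwisted type $A_2$, and otherwise it is $\{2\}$, $\{4\}$ or $\{6\}$.

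Put $I=\E(G_0)\cup\{3\}$ for $F_4$, $I=\E(G_0)\cup\{7,9\}$ for $E_7$, and $I=\E(G_0)$ otherwise. For $e\in I$, the prime $r_e$ divides $|G_0|$ but not $|W|$, and $r_e\geqs11$ unless $e=3$. Moreover,
\begin{equation}\label{e:phi}
\varphi(e)+\varphi(e')>\ell\quad\mbox{for all distinct }e,e'\in I.
\end{equation}

\begin{lem}\label{l:torus}
Suppose that $e\neq e'$, that $\varphi(e)+\varphi(e')>\ell$, and that $r_er_{e'}$ is prime to $|W|$. Then $\bar G_\sigma$ has no element of order $r_er_{e'}$.
\end{lem}

\begin{proof}
Such an element lies in a $\sigma$-stable maximal torus $T$. Now $|T_\sigma|$ is a product of values $\Phi_n(q)$, where $\sum\varphi(n)=\ell$ and each $n$ divides $2|W|$. If $r_e$ divides $\Phi_n(q)$, then $n/e$ is a power of $r_e$, so $n=e$. Hence both $e$ and $e'$ occur among the $n$, which is impossible.
\end{proof}

\begin{lem}\label{l:max}
Let $S$ be a group of Lie type over $\F_{p^t}$ with $\alpha(|S|)\subseteq\alpha(|G_0|)$.
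\begin{itemize}
\item[(i)] For each $j\in\E(S)$, there is $e'\in\E(G_0)$ such that $jt$ divides $e'f$.
\item[(ii)] If $e\in\E(G_0)$ and $r_e$ divides $|S|$, then $ef=jt$ for some $j\in\E(S)$. In particular, at most $|\E(S)|$ of these primes $r_e$ divide $|S|$.
\end{itemize}
\end{lem}

\begin{proof}
A primitive prime divisor of $p^{jt}-1$ divides $|S|$, and so divides $p^{e'f}-1$ for some $e'\in\E(G_0)$. If there is no such prime, then $jt$ divides $6$. Either way (i) holds. In (ii), $ef$ divides some $jt$, which divides some $e'f$. Maximality of $e$ gives $e=e'$.
\end{proof}

We need the reduction theorem of Liebeck and Seitz \cite[Theorem 2]{LS90}, \cite[Theorem 8]{LS03} only in the following coarse form. The assertions in (V) are read from the list in \cite{LS99}, which is reproduced in \cite[Theorem 0]{Lit}.

\begin{thm}\label{t:LS}
If $H$ is a core-free maximal subgroup of $G$, then one of the following holds.
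\begin{itemize}
\item[(I)] $H_0\leqs\bar M_\sigma$, where $\bar M$ is a proper closed $\sigma$-stable subgroup of positive dimension, $\bar M^\circ$ is parabolic or reductive, and every prime divisor of $|\bar M:\bar M^\circ|$ divides $|W|$.
\item[(II)] $H$ is almost simple, and its socle $S$ is a subfield subgroup, ${}^2E_6(q^{1/2})<E_6(q)$, or ${}^2F_4(q)'<F_4(q)$.
\item[(III)] $H$ is almost simple, and its socle $S$ is of Lie type in characteristic $p$, with rank at most $\ell/2$.
\item[(IV)] $H_0$ is one of $3^3.\SL_3(3)$ (in $F_4$), $3^{3+3}.\SL_3(3)$ (in $E_6$), or $5^3.\SL_3(5)$, $2^{5+10}.\SL_5(2)$, $(A_5\times A_6).2^2$ (in $E_8$).
\item[(V)] $H$ is almost simple, and its socle is not of Lie type in characteristic $p$. Here $|H|$ has at most three prime divisors $\geqs11$, and at most two if $\ell=6$. If $\ell=4$, then $|H|$ has at most four prime divisors in all, unless $H={\rm J}_1$.
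\end{itemize}
\end{thm}

\subsection{A Reduction Theorem}

\begin{thm}\label{t:two}
Let $G$ be primitive and almost simple, with socle one of
\[
G_2(q)\ (q\geqs3),\quad{}^3D_4(q),\quad{}^2F_4(q)\ (q\geqs8),\quad F_4(q),\quad E_6(q),\quad{}^2E_6(q),\quad E_7(q),\quad E_8(q).
\]
Then $G_0$ contains derangements of two different prime orders, unless $(G_0,H_0)$ is $(G_2(3),\Li_2(13))$ or $(G_2(4),{\rm J}_2)$.
\end{thm}

\begin{prop}
Theorem \ref{t:two} holds in types $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$.
\end{prop}

\begin{proof}
Suppose at most one prime is deranging, so at most one is missing. We apply Theorem \ref{t:LS}.

The order of $H_0$ has at least three prime divisors $\geqs11$ if $\ell=6$, and at least four if $\ell\geqs7$. If $\ell=4$, it is divisible by five of the six primes $2,3,r_3,r_4,r_8,r_{12}$. Since $|{\rm J}_1|$ has no prime divisor congruent to $1$ modulo $8$ or $12$, this excludes (IV) and (V).

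In (II) and (III), let $S$ be defined over $\F_{p^t}$, and let $e\in I$. By Lemma \ref{l:max}(i), $t$ divides $|W|f$, so $r_e$ does not divide $t$. As $r_e\geqs7$, it does not divide $|{\rm Out}(S)|$. Thus
\begin{equation}\label{e:S}
\mbox{for each $e\in I$, a Sylow $r_e$-subgroup of $H_0$ embeds in $S$.}
\end{equation}
For a subfield subgroup, Lemma \ref{l:max}(ii) shows that $r_e$ is missing for every $e\in\E(G_0)$. For ${}^2E_6(q^{1/2})$ the primes $r_8$ and $r_{12}$ are missing, and for ${}^2F_4(q)'$ so are $r_3$ and $r_8$. This excludes (II).

In (I), let $X=\bar M^\circ$ if this is reductive, and otherwise let $X$ be a $\sigma$-stable Levi subgroup. Write $X=X_0X_1\cdots X_m$, where $X_0=Z(X)^\circ$ and each other $X_i$ is the product of a $\sigma$-orbit of simple factors. The groups $(X_i)_\sigma$ commute, and their orders multiply to $|X_\sigma|$. At least two primes $r_e$ with $e\in I$ divide $|X_\sigma|$. By \eqref{e:phi} and Lemma \ref{l:torus}, only one $(X_i)_\sigma$ has order divisible by any of them, and it is not the abelian group $(X_0)_\sigma$. Call it $S$. It is a group of Lie type $Y(q^k)$ with $k\cdot{\rm rank}(Y)\leqs\ell$, and it satisfies \eqref{e:S}.

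So in both (I) and (III) we have a group $S$ satisfying \eqref{e:S}. If its rank exceeds $\ell/2$, then it is defined over $\F_q$ and comes from a proper simple subgroup $Y$ of $\bar G$.

\smallskip\noindent\emph{The case $\ell\geqs6$.} Lemma \ref{l:max}(ii) gives $|\E(S)|\geqs|\E(G_0)|-1$, so $S$ does have rank greater than $\ell/2$.
\begin{itemize}
\item If $\ell=8$, then $r_{24}$ and $r_{30}$ are missing, since $\Phi_{24}$ and $\Phi_{30}$ occur for no type of rank at most $8$ other than $E_8$.
\item If $\ell=7$, then $\Phi_9$ or $\Phi_{18}$ occurs for $S$. This forces $Y=E_6$, so $r_7$ and $r_{14}$ are missing.
\item If $\ell=6$, then $Y\neq E_6$, so $r_9$ (or $r_{18}$ in the twisted case) is missing. Hence $\Phi_{12}$ and one of $\Phi_5,\Phi_{10}$ occur for $S$. This forces $Y$ to be $B_6$, $C_6$ or $D_6$. But $Y$ then has maximal rank, and none of these is a subsystem of $E_6$.
\end{itemize}

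\smallskip\noindent\emph{The case $\ell=4$.} At least one of $r_8,r_{12}$ divides $|S|$. If $S$ has rank $3$ or $4$, it is therefore of type $B_4(q)$, $C_4(q)$, ${}^2D_4(q)$ or ${}^3D_4(q)$. In the first three cases $r_{12}$ is missing and the Sylow $r_3$-subgroups are cyclic, so $r_3$ is also deranging by Lemma \ref{l:two}. In the last case $X=Y$, so $r_4$ and $r_8$ are missing.

Now let $S$ have rank at most $2$ over $\F_{p^t}$. If $r_8r_{12}$ divides $|S|$, then $S$ is of type $A_2(q^4)$ by Lemma \ref{l:max}(ii). It then has an element of order $r_3r_{12}$, contrary to Lemma \ref{l:torus}. So one of $r_8,r_{12}$ is missing and $r_3$ is not deranging. Thus $S$ has non-cyclic Sylow $r_3$-subgroups. This requires type $A_2$, ${}^2A_2$, $B_2$ or $G_2$, with $r_3$ dividing $p^{2t}-1$, so $3f$ divides $2t$. We also have $jt\in\{8f,12f\}$ for some $j\in\E(S)\subseteq\{2,3,4,6\}$. It follows that $jt=12f$ and $j\in\{2,4\}$, so $S$ is of type $A_2(q^6)$ or $B_2(q^3)$. Both have elements of order $r_4r_{12}$, again contrary to Lemma \ref{l:torus}.
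\end{proof}

\begin{prop}
Theorem \ref{t:two} holds in types ${}^2F_4$, ${}^3D_4$ and $G_2$.
\end{prop}

\begin{proof}
Let $G_0={}^2F_4(q)$. In Malle's list \cite{Mal}, $r_{12}$ divides $|H_0|$ only for two torus normalisers, whose orders divide $12\Phi_{12}(q)$. Also $r_6$ divides $|H_0|$ only for ${\rm SU}_3(q).2$ and ${\rm PGU}_3(q).2$. None of these has order divisible by $r_4$. So two of $r_4,r_6,r_{12}$ are always missing.

Let $G_0={}^3D_4(q)$. By \cite{Kl}, $H_0$ is parabolic or one of
\begin{gather*}
G_2(q),\quad\PGL_3^\e(q),\quad{}^3D_4(q_0),\quad(\SL_2(q^3)\circ\SL_2(q)).(2,q-1),\\
((q^2+\e q+1)\circ\SL_3^\e(q)).(3,q-\e).2,\quad(q^2+\e q+1)^2.\SL_2(3),\quad(q^4-q^2+1).4.
\end{gather*}
For the last group, $3$ and $r_3$ are missing. For all the others, $r_{12}$ is missing. The Sylow $r_3$-subgroups of $H_0$ are non-cyclic only for ${}^3D_4(q^{1/2})$ and for the two groups involving $q^2+q+1$. These three have cyclic Sylow $r_6$-subgroups (with $r_6=3$ if $q=2$). So $r_3$ or $r_6$ is deranging, by Lemma \ref{l:two}.

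Let $G_0=G_2(q)$. We may assume that $r_3$ or $r_6$ divides $|H_0|$. By \cite[Tables 8.30, 8.41 and 8.42]{BHR}, the possibilities are as follows.

\smallskip\noindent(a) $H_0\leqs\SL_3^\e(q).2$, up to automorphisms. One of $r_3,r_6$ is missing. If $p$ is odd, the elements of order $p$ in $H_0$ have Jordan type $(2^2,1^3)$ or $(3^2,1)$ on the $7$-dimensional module, so those of type $(3,2^2)$ are derangements. If $p=2$, take a prime $s$ dividing $q+\e$. The Sylow $s$-subgroups of $H_0$ are cyclic, so $s$ is deranging.

\smallskip\noindent(b) $H_0=G_2(q_0)$, where $q=q_0^k$ and $k$ is prime. Here $r_6$ is missing. So is $r_3$ if $k$ is odd, and so is any odd prime divisor of $q_0^2+1$ if $k=2$.

\smallskip\noindent(c) $H_0={}^2G_2(q)$. Here $r_3$ is missing. Root elements are derangements, because $H_0$ is centralised by an automorphism interchanging long and short root elements.

\smallskip\noindent(d) $q$ is odd and $H_0$ is $2^3.\Li_3(2)$, $\Li_2(8)$, $\Un_3(3).2$ (with $p\geqs5$) or ${\rm J}_1$ (with $q=11$). The Sylow $p$-subgroups are cyclic, so $p$ is deranging. The first three groups have only one prime divisor $\geqs7$, so $r_3$ or $r_6$ is missing. For ${\rm J}_1$, the prime $r_6=37$ is missing.

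\smallskip\noindent(e) $H_0=\Li_2(13)$, with $p\geqs5$ or $q=4$. By Lemma \ref{l:two}, $3$ is deranging. So is $p$ if $p\geqs5$, and so is $5$ if $q=4$.

\smallskip\noindent(f) $(q,H_0)=(3,\Li_2(13))$ or $(4,{\rm J}_2)$. These are the stated exceptions.
\end{proof}

\subsection{Proof of Theorem \ref{t:exc}}

By \cite[Theorem 2]{BH}, the socles ${}^2B_2(q)$ and ${}^2G_2(q)$ give no examples, and ${}^2F_4(2)'$ gives exactly the three listed. It remains to consider the two exceptions in Theorem \ref{t:two}, for which we use \cite{Atlas}.

The group $G_2(3)$ has five classes of elements of order $3$, and $\Li_2(13)$ has one. Since $|G:G_0|\leqs2$, at least two $G$-classes of derangements result.

The action of $G_2(4)$ on the cosets of ${\rm J}_2$ has degree $2^5\cdot13$, so a derangement of prime order has order $2$ or $13$. The two classes of involutions in $G_2(4)$ fix $32$ and $16$ points. The outer involutions of $G_2(4).2$ form one class, which meets ${\rm J}_2{:}2$. The elements of order $13$ are derangements, and they form two classes in $G_2(4)$ and one in $G_2(4).2$. So $G_2(4).2$ is almost elusive and $G_2(4)$ is not. \qed

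\section{Affine Groups}\label{s:aff}

\subsection{Preliminary results}

Let $G=V{:}H$ be $2$-transitive, with $V=\F_p^d$.

\begin{lem}\label{l:aff}
The group $G$ is almost elusive if and only if
\begin{equation}\label{e:free}
|C_V(h)|=|V|^{1/p}
\end{equation}
for every $h\in H$ of order $p$.
\end{lem}

\begin{proof}
Derangements of prime order have order $p$, and the nontrivial translations form one class of them. Any other is a map $x\mapsto hx+v$ with $h$ of order $p$. Such a map has order $p$ if and only if $v$ lies in the kernel of $1+h+\dots+h^{p-1}=(h-1)^{p-1}$. It has a fixed point if and only if $v\in{\rm im}(h-1)$. This image lies in this kernel, with equality exactly when all Jordan blocks of $h$ have size $p$. As there are $\dim C_V(h)$ blocks, that is condition \eqref{e:free}.
\end{proof}

\begin{lem}\label{l:semi}
If $|V|=q^a$, then every $h\in\Gamma{\rm L}_a(q)\setminus\GL_a(q)$ of order $p$ satisfies \eqref{e:free}.
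\end{lem}

\begin{proof}
The group $\langle h\rangle$ acts semilinearly as the Galois group of $\F_q$ over $\F_{q^{1/p}}$. By Galois descent (Hilbert's Theorem 90), $C_V(h)$ has dimension $a$ over $\F_{q^{1/p}}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:aff}}

By Hering's theorem \cite{Her} (see \cite[Appendix 1]{Lie}), one of the following holds:
\begin{itemize}
\item[(a)] $H\leqs\Gamma{\rm L}_1(p^d)$;
\item[(b)] $n=q^a$, $H\leqs\Gamma{\rm L}_a(q)$, and $H$ has a normal subgroup $\SL_a(q)$ with $a\geqs2$, or $\Sp_a(q)$ with $a\geqs4$, or $G_2(q)'$ with $a=6$ and $p=2$;
\item[(c)] $n=3^4$, and $H$ has a normal subgroup $2^{1+4}$ or $\SL_2(5)$;
\item[(d)] $(n,H)$ is in Table \ref{tab:aff} and $n\neq3^4$.
\end{itemize}

In (a), no element of order $p$ lies in $\GL_1(p^d)$, so $G$ is almost elusive by Lemma \ref{l:semi}.

In (b), a transvection in $\SL_a(q)$ or $\Sp_a(q)$ fixes $q^{a-1}$ vectors. This equals $q^{a/p}$ only if $a=p=2$. Conversely, if $a=p=2$, then every linear involution is a transvection, and Lemma \ref{l:semi} covers the other involutions. The subgroup $\SL_3(q)$ of $G_2(q)'$ acts as $U\oplus U^*$, so its involutions fix $q^4$ vectors and violate \eqref{e:free}.

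In (c), condition \eqref{e:free} can never hold, since $3$ does not divide $4$. So $G$ is almost elusive if and only if $3\nmid|H|$.

It remains to check that every group in (d) is almost elusive. If $d=2$, then $H$ modulo scalars embeds in ${\rm Aut}(\SL_2(3))=S_4$ or ${\rm Aut}(\SL_2(5))=S_5$, so $p\nmid|H|$. If $n=2^4$, the involutions violating \eqref{e:free} are the transvections. These have cycle type $[2^4]$ in $A_8\cong\GL_4(2)$, and every subgroup $A_6$ or $A_7$ of $A_8$ fixes one of the eight letters, so it contains no transvection. Finally let $H=\SL_2(13)$, of order $3\cdot728$. It is transitive on the $728$ nonzero vectors, so each of them is fixed by exactly one of the $91$ subgroups of order $3$. Each such subgroup therefore fixes $1+728/91=3^2$ vectors, as required. \qed

\section{Quasiprimitive Groups}\label{s:quasi}

\subsection{Preliminary results}

Let $(G,H)$ be an almost elusive pair as in Theorem \ref{t:quasi}, and let $r$ be the order of its derangements of prime order. Choose a maximal subgroup $M>H$. Since $G=G_0H$, the subgroup $M$ is core-free, $H_0<M_0$ and $|H:H_0|=|G:G_0|$.

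\begin{lem}\label{l:over}
The action of $G$ on the cosets of $M$ is in Table \ref{tab:A1} or \ref{tab:A2}, and $H$ meets every $G$-class of elements of prime order that $M$ meets.
\end{lem}

\begin{proof}
A class that avoids $M$ avoids $H$. So the lemma follows from Theorem \ref{t:prim} unless $(G,M)$ is elusive, in which case it is $({\rm M}_{11},\Li_2(11))$ by \cite{Giu}. There $G$ has two classes of elements of order $11$, so $11$ divides $|H|$. Then $H\leqs11{:}5$, and $2$ and $3$ are both missing, a contradiction.
\end{proof}

We will use three consequences without comment. First, $\alpha(|H|)=\alpha(|M|)$ and $\alpha(|H_0|)=\alpha(|M_0|)$. Second, $c_s(H_0)\geqs c_s(G_0)$ for $s\neq r$. Third, if $r$ is odd, then $H$ meets every class of involutions of $G$.

The following facts are read from \cite{Atlas}. We have $c_5(\Un_3(4))=c_3(\Un_3(8))=c_2({}^2F_4(2)')=2$ and
\[
\begin{array}{c|cccccc}
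&\Un_3(3)&\Un_4(2)&\Un_4(3)&\Un_5(2)&\Un_6(2)&\Sp_6(2)\\ \hline
(c_2,c_3)&(1,2)&(2,3)&(1,4)&(2,4)&(3,3)&(4,3)
\end{array}
\]
Each of $\Un_4(2).2$, $\Un_4(3).2_2$, ${\rm P}\Sigma{\rm L}_2(9)$ and ${\rm P}\Sigma{\rm L}_2(49)$ has two classes of outer involutions. (For the last two, these are the standard classes of field automorphisms.) Finally:
\begin{itemize}
\item[(F1)] The proper subgroups of $\Un_4(2)$ of order divisible by $15$ are $A_5$, $S_5$, $A_6$, $S_6$ and $2^4{:}A_5$.
\item[(F2)] The proper subgroups of $\Sp_6(2)$ of order divisible by $35$ are $A_7$, $S_7$, $A_8$ and $S_8$. Those of $\Un_4(3)$ are $A_7$ and $\Li_3(4)$.
\end{itemize}
All the subgroups listed in (F1) and (F2) have $c_3\leqs2$.

\subsection{Proof of Theorem \ref{t:quasi}}

We begin with the infinite families.

\begin{prop}
The pair $(G,M)$ is not in rows A1--A5, and $(G_0,M_0)\neq(A_9,(S_7\times S_2)\cap A_9)$.
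\end{prop}

\begin{proof}
In these cases $M$ has an orbit $\Delta$ of length $m\geqs3$ on $\{1,\dots,n\}$ and contains ${\rm Alt}(\Delta)$. Either $m=n-1$, or $m=n-2$ and $n\equiv0,1\pmod4$. The group $H$ contains elements of every cycle type of prime order found in $M$.

Suppose $H$ preserves a $k$-subset of $\Delta$, where $1\leqs k\leqs m/2$. By Sylvester's theorem \cite{Erd}, some prime $s>k$ divides $m(m-1)\cdots(m-k+1)$. So $m=as+b$ with $0\leqs b<k$. Choose $s$ odd if possible. If it is not possible, then $k=1$ and $m$ is a power of $2$, which forces $m=n-1\geqs4$. In either case ${\rm Alt}(\Delta)$ contains a product of $a$ disjoint $s$-cycles, so $H$ contains such an element $g$. It fixes every point outside $\Delta$, and hence only $b$ points of $\Delta$. But $g$ fixes the invariant $k$-set pointwise, as $s>k$. This contradiction shows that $H$ is transitive on $\Delta$.

By Bertrand's postulate, $H$ contains a cycle of odd prime length greater than $m/2$, so it is primitive on $\Delta$. It also contains a $3$-cycle, so ${\rm Alt}(\Delta)\leqs H$ by Jordan's theorem. If $m=n-1$, this gives $H_0=M_0$. If $m=n-2$, then $|M_0:{\rm Alt}(\Delta)|=2$. Here $M_0$ contains an involution fixing at most one point, and no conjugate of it lies in ${\rm Alt}(\Delta)$. So again $H_0=M_0$, a contradiction.
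\end{proof}

\begin{prop}\label{p:L2}
Theorem \ref{t:quasi} holds in rows L1--L5.
\end{prop}

\begin{proof}
In L1 and L2, the condition $\alpha(|H|)=\alpha(|M|)$ gives rows II--IV of Table \ref{tab:B1}. In L4 and L5, $H$ also meets both classes of involutions of $\PGL_2(p)$. So it is dihedral of order divisible by $4$, and we obtain row I.

In L3 we have $x^2+1=2r^a$, where $x=p^{f/2}$. By St\"ormer \cite{Sto} and Ljunggren \cite{Lju}, the equation $x^2+1=2y^a$ with $y>1$ and $a\geqs3$ forces $y=13$. As $r$ is a Fermat prime, $a\leqs2$. Then $3^f<2(2f+1)^2$, so $f=2$, $r=5$ and $q\in\{9,49\}$.

Now $M=3^2{:}P$ or $7^2{:}(3\times P)$, where $P$ has order $8$ or $16$ respectively, and $P_0$ is cyclic of index $2$. Let $R\leqs P$ be a Sylow $2$-subgroup of $H$. If $G={\rm P}\Sigma{\rm L}_2(q)$, then $P$ is dihedral. Here $R$ meets both classes of involutions in $P\setminus P_0$, so $R=P$. For the other choice of $G$, the group $P$ is quaternion and $R\not\leqs P_0$. In either case $R$ contains an element whose square acts as $-1$ on $O_p(M)$. This element is irreducible, as $p\equiv3\pmod4$. Since $\alpha(|H|)=\alpha(|M|)$, we get $H=3^2{:}R$ or $7^2{:}(3\times R)$. As $H<M$, the group $P$ is quaternion and $H$ is $3^2{:}4$, $7^2{:}12$ or $7^2{:}(3\times Q_8)$.
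\end{proof}

The two entries of Table \ref{tab:A2} with $M_0=3^2{:}4$ are the case $q=9$ just treated. The other entries are covered by the next three propositions.

\begin{prop}\label{p:none}
No examples arise from the remaining entries of Table \ref{tab:A2}, except possibly when $(G_0,M_0)$ is one of
\begin{gather*}
(A_9,(S_6\times S_3)\cap A_9),\quad(A_{10},(S_7\times S_3)\cap A_{10}),\quad(\Li_2(8),D_{18}),\quad(\Un_3(3),3^{1+2}{:}8),\\
(\Un_5(2),3\times\Un_4(2)),\quad(\Sp_6(2),S_3\times S_6),\quad(\Un_4(2),3^3{:}S_4),\quad(\Un_4(2),2.(A_4\times A_4).2).
\end{gather*}
\end{prop}

\begin{proof}
None of $D_{10}$, $D_{14}$, $2^3{:}7$, $A_5$, $\Li_2(7)$, $\Li_2(25)$, ${\rm J}_2$ has a proper subgroup with the same prime divisors, so none of them is $M_0$. We take the other entries in turn, and in each we contradict $H_0<M_0$ or $G=G_0H$.

\smallskip\noindent$\Li_3(4)$, $M_0=A_6$. Here $H_0=A_5$. But $M=\PGL_2(9)$ fuses the two classes of such subgroups, so $H\leqs M_0$.

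\smallskip\noindent$\Un_3(4)$. As $c_5(H_0)\geqs2$, the order of $H_0$ is divisible by $150$. Neither $5^2{:}S_3$ nor $5\times A_5$ has a proper subgroup of such order.

\smallskip\noindent$\Un_3(8)$. The Sylow $3$-subgroups of $H_0$ are non-cyclic. So its projection to $\Li_2(8)$ has order divisible by $21$ and is onto. Since $\Li_2(8)$ has cyclic Sylow $3$-subgroups, $H_0=M_0$.

\smallskip\noindent$\Un_4(2)$, $M_0=S_6$. The subgroup $H$ meets two of the three classes of elements of order $3$ in $G$, so it contains $A_6$. Then $c_2(H_0)\geqs2$ gives $H_0=S_6$.

\smallskip\noindent$\Un_6(2)$. By (F2) and $c_3(H_0)\geqs3$, the group $H_0$ contains $\Sp_6(2)$ or $\Un_4(3)$. Since $c_2(H_0)\geqs3$, it is not $\Un_4(3)$, and so $H_0=M_0$.

\smallskip\noindent$\Sp_6(2)$, $M=S_8$ or $\Un_4(2){:}2$. In the first case $H$ contains $A_7$, by (F2). In the second it contains $\Un_4(2)$, by (F1) and $c_3(H)\geqs3$. But $A_7$, $S_7$, $A_8$ and $\Un_4(2)$ all have $c_2<4$.

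\smallskip\noindent$\Un_5(2)$, $M_0=3^4{:}S_5$. As $c_3(H_0)\geqs4$, the group $H_0$ meets $3^4$ nontrivially. Elements of order $5$ are irreducible on $3^4$, so $3^4\leqs H_0$. The quotient has order divisible by $5$ and two classes of involutions, so it is $S_5$.

\smallskip\noindent$\Un_4(3)$, $M=3^4{:}S_6$. The same argument gives $3^4\leqs H$. Unipotent elements of Jordan type $(3,1)$ have order $3$ and lie outside $3^4$. So $H_0/3^4$ has order divisible by $15$, whence $H/3^4\cong S_5$. Then $H\setminus H_0$ has only one class of involutions, whereas $G\setminus G_0$ has two.

\smallskip\noindent${}^2F_4(2)'$, $M_0=5^2{:}4A_4$. Here $4A_4=4\circ\SL_2(3)\leqs\GL_2(5)$. Its elements of order $3$ are irreducible, so $5^2\leqs H_0$. Since $c_2(H_0)\geqs2$, the image of $H_0$ contains a non-central involution. Together with an element of order $3$, this generates $4\circ\SL_2(3)$.

\smallskip\noindent${\rm PSp}_4(7)$. Lift $H_0$ to a subgroup $K$ of $7^3{:}\GL_2(7)<\Sp_4(7)$, and let $L$ be its image in $\GL_2(7)$. Then $K$ contains a regular unipotent element, which has order $7$ and lies outside $7^3$. It also contains an element of square $-1$, whose image is irreducible. So $\SL_2(7)\leqs L$. For $\lambda$ of order $2$ and of order $3$, it contains an element with eigenvalues $\lambda,\lambda^{-1},1,1$, whose image has determinant $\lambda^{\pm1}$. So $L=\GL_2(7)$. Finally $c_7(H_0)\geqs2$, so $K$ meets the irreducible module $7^3$ nontrivially and hence contains it.
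\end{proof}

\begin{prop}
Theorem \ref{t:quasi} holds for the first six pairs in Proposition \ref{p:none}.
\end{prop}

\begin{proof}
$A_9$ and $A_{10}$. Let $\Delta$ be the orbit of $M$ of length $n-3$. The group $H_0$ contains a $5$-cycle, elements of types $[3^3]$ and $[2^4]$, and also a $7$-cycle if $n=10$. So the last term $A$ of its derived series is ${\rm Alt}(\Delta)$, or else $n=9$ and $A$ is a subgroup $A_5$ transitive on $\Delta$. The elements of types $[3^3]$ and $[2^4]$ induce a $3$-cycle and a transposition on the short orbit, so they generate $N_{M_0}(A)/A\cong S_3$. Thus $H_0=N_{M_0}(A)$. As $H_0<M_0$, we have $n=9$, and $H$ is $(A_5\times3){:}2$ or $S_5\times S_3$.

\smallskip\noindent$\Li_2(8)$. Here $M=9{:}6$ and $H_0=S_3$, so $H=N_M(H_0)=S_3\times3$.

\smallskip\noindent$\Un_3(3)$. Here $M=Q{:}SD_{16}$ with $Q=3^{1+2}$, and $SD_{16}$ is faithful on $Q/Z(Q)$. As $c_3(H_0)\geqs2$, we have $H\cap Q>Z(Q)$. Since $H$ contains inner and outer involutions, its Sylow $2$-subgroup is $2^2$, $D_8$ or $SD_{16}$. The last two are irreducible on $Q/Z(Q)$. So $H$ is $Q{:}D_8$, $Q{:}2^2$ or $3^2{:}2^2=S_3^2$.

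\smallskip\noindent$\Un_5(2)$. Let $L$ be the projection of $H_0$ to $\Un_4(2)$. Since $c_3(H_0)\geqs4$, the order of $L$ is divisible by $15$. So $L$ is $\Un_4(2)$ or is listed in (F1). It has no quotient of order $3$, and $c_3(L)\leqs3$, so $H_0=3\times L$. For $L=A_5$, $S_5$ or $2^4{:}A_5$ we have $c_3(3\times L)=3$, and $c_2(3\times A_6)=1$. Hence $L=S_6=\Sp_4(2)$. A field automorphism centralises $L$ and inverts the central factor, so $H=N_M(H_0)=S_3\times S_6$.

\smallskip\noindent$\Sp_6(2)$. As $c_3(H)\geqs3$, the projection of $H$ to $S_6$ has order divisible by $15$. So $H$ has a normal subgroup $A=A_5$ or $A_6$, and $N_M(A)=S_3\times A.2$. Since $c_3(A)\leqs2$, we have $3\times A\leqs H$. Then $H/3$ lies between $A$ and $2\times A.2$. Each of $A$, $2\times A$, $S_5$, $S_6$ has at most three classes of involutions, while $H$ has at least four. So $H=S_3\times A.2$, and $H<M$ gives $H=S_3\times S_5$. Here $A=\SL_2(4)$, because $H$ has an element of order $3$ fixing no nonzero vector.
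\end{proof}

\begin{prop}
Theorem \ref{t:quasi} holds for the last two pairs in Proposition \ref{p:none}.
\end{prop}

\begin{proof}
Suppose $M_0=N{:}S_4$, where $N=\{a\in\F_3^4:\sum a_i=0\}$ is the diagonal subgroup of ${\rm SU}_4(2)$. Then $M/N$ is $S_4$ or $S_4\times\langle-1\rangle$. Put
\[
u=(1,-1,0,0),\quad v=(0,0,1,-1),\quad w=(1,1,-1,-1).
\]
The three classes of subgroups of order $3$ in $G_0$ are represented by $\langle u\rangle$, $\langle w\rangle$ and $\langle u+w\rangle$.

Let $K_0\leqs K$ be the images of $H_0\leqs H$ in $M/N$. As $c_2(G_0)=2$, the group $K_0$ contains a transposition and a double transposition. So up to conjugacy it is $E=\langle(12),(34)\rangle$, $D_8$ or $S_4$. We have $H\cap N\neq1$, and $S_4$ is irreducible on $N$, so $K_0\neq S_4$. Thus $H\cap N$ is a Sylow $3$-subgroup of $H$, and it meets all three classes. Now $E$ acts on $u,v,w$ by distinct characters, so $H\cap N$ is $N$, $\langle u,w\rangle$ or $\langle v,w\rangle$. The last two are interchanged by $D_8$. Therefore $H_0$ is
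\[
3^3{:}D_8,\qquad3^3{:}E=3\times S_3^2\qquad\mbox{or}\qquad3^2{:}E=6\times S_3.
\]
If $G=G_0.2$, then $-1\in K$. Otherwise $K$ embeds in $S_4$, so $K\cong D_8$ and $K\setminus K_0$ has only one class of involutions, whereas two are needed. Hence $K=K_0\times\langle-1\rangle$, and $H$ is $S_3\times(S_3\wr2)$, $S_3^3$ or $2\times S_3^2$.

Finally suppose $M_0=(L_1\circ L_2).2$, where the two factors $L_i\cong\SL_2(3)$ are interchanged. If $G=G_0.2$, we identify $G$ with $W(E_6)$ and $M$ with $W(F_4)$, the stabiliser of a subsystem $D_4$. Let $Q=O_2(L_1\circ L_2)=Q_8\circ Q_8$, with centre $Z$. Since $c_3(H_0)\geqs3$, the group $H$ contains a Sylow $3$-subgroup $P\cong3^2$ of $M$. The $P$-invariant subgroups of $Q$ are $1$, $Z$, the two factors $Q_8$, and $Q$.

If $Q\leqs H$, then $H_0=QP=L_1\circ L_2$. When $G=W(E_6)$, the group $H$ also contains a reflection. No root of $E_6$ is orthogonal to $D_4$, so the reflections in $M$ lie in $W(D_4)$. Thus $H=H_0W(D_4)=W(D_4){:}3$.

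Otherwise $H\cap QP$ has at most one involution. As $c_2(H_0)\geqs2$, some element of $H_0$ interchanges $L_1$ and $L_2$, and so $H\cap Q\leqs Z$. Then $P\normal H$. Now $4$ divides $|H_0|$ and $|N_{M_0}(P)|=36$, so $H=N_M(P)$. This group is $6\times S_3$ if $G=G_0$, and $2\times S_3^2$ if $G=G_0.2$.
\end{proof}

Every entry of Tables \ref{tab:A1} and \ref{tab:A2} has now been considered, and Theorem \ref{t:quasi} follows. \qed

\section{Tables}\label{s:tab}

Tables \ref{tab:A1} and \ref{tab:A2} list the almost simple primitive almost elusive groups, up to the isomorphisms between small simple groups. The point stabiliser is denoted by $M$, and $r$ is the order of the derangements of prime order. Throughout, $p$ and $r$ are primes. In row A5 we allow $a=1$, as in \cite{BH}, although \cite{Hall23} prints $a\geqs2$. In row L3, $\phi$ is a field automorphism of order $f$ and $\delta$ is a diagonal automorphism. We write $\Li_2(49).2_3=\Li_2(49)\langle\delta\phi\rangle$.

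In Table \ref{tab:B2}, the groups $3^{1+2}{:}2^2$, $3^{1+2}{:}D_8$, $3^3{:}D_8$, $\SL_2(3)\circ\SL_2(3)$ and $W(D_4){:}3$ are those written in \cite{Hall23} as $3.S_3^2$, $3.(S_3\wr2)$, $S_3^2{:}S_3$, $\SL_2(3){:}A_4$ and $2^{1+4}{:}{\rm SU}_2(2){:}3$.

\begin{table}[ht]
\renewcommand\thetable{A1}
\[
\begin{array}{llllc}\hline
&G&M&\mbox{Conditions}&r\\ \hline
{\rm L1}&\Li_2(p),\ \PGL_2(p)&\mbox{Borel}&p=2^m-1&2\\
{\rm L2}&\Li_2(p)&\mbox{Borel}&p=2\cdot3^a-1,\ a\geqs2&3\\
{\rm L3}&\Li_2(q)\langle\phi\rangle,\ \Li_2(q)\langle\delta\phi\rangle&\mbox{Borel}&q=p^f=2r^a-1,\ r=2f+1\geqs5\mbox{ Fermat}&r\\
{\rm L4}&\PGL_2(p)&D_{2(p-1)}&p=2^m-1&p\\
{\rm L5}&\PGL_2(p)&D_{2(p+1)}&p=2^m+1,\ m\geqs3&p\\
{\rm A1}&S_n&S_{n-1}&n=r^a&r\\
{\rm A2}&S_n&S_{n-2}\times S_2&n=2^m=r+1&r\\
{\rm A3}&S_n&S_{n-2}\times S_2&n=2^m+1=r&r\\
{\rm A4}&A_n&A_{n-1}&n=r^a,\ a\geqs2&r\\
{\rm A5}&A_n&A_{n-1}&n=2r^a,\ r\geqs3&r\\ \hline
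\end{array}
\]
\caption{Primitive examples: the families}\label{tab:A1}
\end{table}

\begin{table}[ht]
\renewcommand\thetable{A2}
\[
\begin{array}{lllc}\hline
G_0&M_0&G&r\\ \hline
A_5&D_{10}&G_0&3\\
A_6&\Li_2(5)\cong A_5&G_0&3\\
&D_{10}&\PGL_2(9),\ {\rm M}_{10}&3\\
&3^2{:}4&S_6,\ {\rm M}_{10}&5\\
A_9&(S_7\times S_2)\cap G_0&G_0,\ S_9&3\\
&(S_6\times S_3)\cap G_0&G_0,\ S_9&7\\
A_{10}&(S_7\times S_3)\cap G_0&G_0&5\\
\Li_2(8)&2^3{:}7,\ D_{14}&G_0,\ G_0.3&3\\
&D_{18}&G_0.3&7\\
\Li_3(4)&A_5&G_0.2_1,\ G_0.2_3,\ G_0.2^2&7\\
&\Li_2(7)&G_0.2_1,\ G_0.2_2,\ G_0.2^2&5\\
&A_6&G_0.2_3&7\\
\Un_3(3)&\Li_2(7)&G_0,\ G_0.2&3\\
&3^{1+2}{:}8&G_0.2&7\\
\Un_3(4)&5\times A_5,\ 5^2{:}S_3&G_0.4&13\\
\Un_3(8)&3\times\Li_2(8)&G_0.6&19\\
\Un_4(2)&3^3{:}S_4,\ 2.(A_4\times A_4).2&G_0,\ G_0.2&5\\
&S_6&G_0.2&3\\
\Un_4(3)&3^4{:}A_6&G_0.2_2&7\\
\Un_5(2)&3\times\Un_4(2),\ 3^4{:}S_5&G_0.2&11\\
\Un_6(2)&\Sp_6(2),\ \Un_4(3).2&G_0.2&11\\
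{\rm PSp}_4(7)&7^3{:}(\GL_2(7)/\{\pm1\})&G_0,\ G_0.2&5\\
\Sp_6(2)&S_3\times S_6,\ \Un_4(2){:}2&G_0&7\\
&S_8&G_0&3\\
{}^2F_4(2)'&\Li_2(25)&G_0,\ G_0.2&2\\
&5^2{:}4A_4&G_0.2&13\\
G_2(4)&{\rm J}_2&G_0.2&13\\ \hline
\end{array}
\]
\caption{Primitive examples: the individual cases}\label{tab:A2}
\end{table}

\begin{table}[ht]
\renewcommand\thetable{B1}
\[
\begin{array}{lllll}\hline
&G&H&\mbox{Conditions}&N\\ \hline
{\rm I}&\PGL_2(p)&D_{2d}&p=2^m+\e,\ \e=\pm1,\ m\geqs3&p+\e\\
{\rm II}&\PGL_2(p)&C_p{:}C_d&p=2^m-1&p-1\\
{\rm III}&\Li_2(p)&C_p{:}C_d&p=2^m-1&(p-1)/2\\
{\rm IV}&\Li_2(p)&C_p{:}C_d&p=2\cdot3^a-1,\ a\geqs2&(p-1)/2\\ \hline
\end{array}
\]
\caption{Imprimitive families; $d$ is a proper divisor of $N$ with $\alpha(d)=\alpha(N)$}\label{tab:B1}
\end{table}

\begin{table}[ht]
\renewcommand\thetable{B2}
\[
\begin{array}{llc}\hline
G&H&r\\ \hline
{\rm M}_{10}&3^2{:}4&5\\
A_9&(A_5\times3){:}2&7\\
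S_9&S_5\times S_3&7\\
\Li_2(8).3&S_3\times3&7\\
\Li_2(49).2_3&7^2{:}12,\quad7^2{:}(3\times Q_8)&5\\
\Un_3(3).2&S_3^2,\quad3^{1+2}{:}2^2,\quad3^{1+2}{:}D_8&7\\
\Un_4(2)&6\times S_3,\quad3\times S_3^2,\quad3^3{:}D_8,\quad\SL_2(3)\circ\SL_2(3)&5\\
\Un_4(2).2&2\times S_3^2,\quad S_3^3,\quad S_3\times(S_3\wr2),\quad W(D_4){:}3&5\\
\Un_5(2).2&S_3\times S_6&11\\
\Sp_6(2)&S_3\times S_5&7\\ \hline
\end{array}
\]
\caption{Imprimitive examples: the individual cases, with $H$ up to isomorphism}\label{tab:B2}
\end{table}

\clearpage
\end{document}
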